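\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newenvironment{hyp}[1]{\begin{itemize}\item[{\bf #1}]}{\end{itemize}}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathbb G}
\def\X{\mathsf X}
\def\PP{\mathbb P}
\def\PE{\mathbb E}
\def\MM{\mathbb M}
\def\t{\theta}
\def\ts{\theta_\star}
\def\rmd{\mathrm d}
\def\rme{\mathrm e}
\def\rmi{\mathrm i}
\def\un{\mathbf 1}

\title{Limit Theorems for Adaptive and Interacting Markov Chains\\ without Diminishing Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit theory of adaptive and interacting Markov chain Monte Carlo algorithms rests on the requirement that successive transition kernels be close. We show that this requirement can be dropped when the parameter is a running average, or is updated from the new state by a Lipschitz stochastic approximation step. The kernels need a common spectral gap, but may depend on the parameter in any measurable way. We prove an exponential inequality and a strong law of large numbers. For step sizes $1/n$ and non-degenerate updates, the error is always of order $n^{-1/2}$. If the limiting parameter is a Lebesgue point of the family of kernels, every square integrable function satisfies a functional Central Limit Theorem, with the variance of the limiting kernel when the target is fixed. At a discontinuity the limit law solves a parabolic equation in divergence form and need not be Gaussian. As an application, any sampler tuned for ever from the empirical mean and covariance of its own output is valid from every starting point, once it is mixed with a geometrically ergodic random walk Metropolis step.
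\end{abstract}

\section{Introduction}

An adaptive Markov chain Monte Carlo (MCMC) algorithm draws $X_{n+1}$ from a kernel $P_{\t_n}(X_n,\cdot)$ whose parameter $\t_n$ has been learnt from the past of the simulation. In the adaptive Metropolis algorithm \cite{HST}, $\t_n$ consists of the empirical first and second moments, and all the kernels preserve the same distribution $\pi$. In interacting algorithms, and in stochastic approximation with Markovian noise, the invariant distribution $\pi_\t$ of $P_\t$ moves with the parameter too.

Adaptation can destroy convergence, even on a finite space. The standard safeguards are \emph{diminishing adaptation}, which asks that $P_{\t_{n+1}}-P_{\t_n}$ tend to zero, and \emph{containment}, which is usually deduced from a drift inequality shared by all the kernels \cite{RR07,FMP}. Central Limit Theorems (CLT) were proved in \cite{AM06,SV}. Fort, Moulines, Priouret and Vandekerkhove \cite{FMPV}, whose paper is our starting point, gave a CLT covering both adaptive and interacting algorithms. They assume a common drift function $V$, a test function dominated by $V^\alpha$ with $\alpha<1/2$, and that the changes in the solution of the Poisson equation over $n$ steps add up to $o(\sqrt n)$.

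Later general results retain a condition on the changes of the kernel. This is so for the waning adaptation of \cite{LV} and for the criteria of \cite{Craiu,Chotard}. Continuity in $\t$ is avoided in \cite{CLR,HR}, by adapting increasingly rarely. Diminishing adaptation is known to be unnecessary for some special designs, such as adaptation at regeneration times \cite{GRS} and certain independence samplers \cite{HHH}. In stochastic approximation, regularity of the Poisson solution in $\t$ is a standing hypothesis from \cite{BMP} to the CLT of \cite{Fort15}. Discontinuous updates are allowed in \cite{FMSV}, but the kernels there are H\"older continuous in $\t$. For a sampler as intricate as the No-U-Turn sampler \cite{HG}, such regularity and a common drift function are hard to establish. For a rule that rounds, thresholds or ranks its estimates, continuity fails.

We show that, for running averages and Lipschitz stochastic approximation, none of this regularity is needed. The reason is simple. Let $T_n=n\t_n$ be the running sum of a statistic $H$ with values in $\R^D$. An iteration first moves $x$ with $T$ fixed, and then translates $T$ by $H(x)$. Each of these two steps preserves $\pi\otimes\mathrm{Lebesgue}$, \emph{whatever the adaptation rule}. After $n$ steps, $T_n$ has access to a volume that is only polynomial in $n$, so the algorithm cannot be far from a stationary one. This gives the law of large numbers. For the CLT the polynomial factor has to be removed. We do so by proving that the law of $T_n$ spreads over a volume of order $n^{D/2}$, and no more, for every rule.

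The tools come from other fields. Invariance of a product measure under doubly stochastic scattering underlies the study of persistent random walks in \cite{Toth86}. We also use perturbation bounds in the style of \cite{Lezaud}, the forward--backward martingale decomposition \cite{LZ,Wu}, and Nash's argument \cite{Nash}, which has been adapted to doubly stochastic walks in \cite{Toth18} and to kinetic equations in \cite{BDMMS}. To our knowledge, the resulting theorems on adaptive algorithms are new. They do not contain those of \cite{FMPV}: our limit theorems need a finite dimensional parameter and an $L^2$ spectral gap, while \cite{FMPV} allows measure-valued parameters.

Section~\ref{sec:main} states the results, and Section~\ref{sec:appli} applies them to samplers tuned by their empirical covariance. The proofs are in Section~\ref{sec:proofs}.

\subsection*{Notations}
The state space $\X$ is Polish, and all functions and families of kernels are jointly measurable. If $\pi_\t P_\t=\pi_\t$, the time reversal $P_\t^*$ is defined by $\pi_\t(\rmd x)P_\t(x,\rmd y)=\pi_\t(\rmd y)P^*_\t(y,\rmd x)$. The norm of $L^q(\pi_\t)$ is $\|\cdot\|_{q,\t}$. A subscript $\star$ stands for $\ts$. The group $\G$ is $\R^D$ or $\Z^D$, with Lebesgue or counting measure $\rmd t$ and dual group $\widehat\G$. The positive constants $c,C$ may change from line to line.

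\section{Main results}\label{sec:main}

Let $\{P_\t,\t\in\Theta\}$ be Markov kernels on $\X$, and let $(X_n,\t_n)_{n\ge1}$ be adapted to a filtration $(\mathcal F_n)$.
\begin{hyp}{A1}
Given $\mathcal F_n$, $X_{n+1}$ has law $P_{\t_n}(X_n,\cdot)$, and $\t_{n+1}=\Phi_n(\t_n,X_{n+1})$ for deterministic maps $\Phi_n$.
\end{hyp}
\begin{hyp}{A2}
Each $P_\t$ has an invariant distribution $\pi_\t$, and there is $\rho\in(0,1)$ such that $\|P_\t f-\pi_\t(f)\|_{2,\t}\le\rho\|f\|_{2,\t}$ for all $\t$ and $f$.
\end{hyp}
When the target $\pi$ is fixed, \textbf{A2} is easy to enforce. If one kernel $Q$ satisfies it and $\beta\in(0,1]$, then so does the family $\beta Q+(1-\beta)K_\t$, for arbitrary $\pi$-invariant kernels $K_\t$.

In place of a condition on $\t\mapsto P_\t$, we bound the amount by which the update compresses the parameter space. Given $\sigma$-finite measures $\lambda_n$ on $\Theta$, set $\mu_n(\rmd x,\rmd\t)=\lambda_n(\rmd\t)\pi_\t(\rmd x)$, and let $\varepsilon_n\ge0$ be such that
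\begin{equation}\label{eq:compress}
\int h\big(x,\Phi_n(\t,x)\big)\,\mu_n(\rmd x,\rmd\t)\le \rme^{\varepsilon_n}\mu_{n+1}(h)\qquad\text{for all }h\ge0 .
\end{equation}
Suppose first that $\pi_\t=\pi$. There are two basic examples.
\begin{enumerate}[(i)]
\item \emph{Running averages.} Here $\t_n=T_n/n$ and $T_{n+1}=T_n+H(X_{n+1})$, where $T_1$ and $H$ take values in $\G$. If $\lambda_n$ is the image of $\rmd t$ under $t\mapsto t/n$, then $\varepsilon_n=0$.
\item \emph{Stochastic approximation.} Here $\Phi_n(\t,x)=\t+\gamma_nh(\t,x)$ on $\R^D$, where $h(\cdot,x)$ is $L$-Lipschitz and $L\gamma_n\le1/2$. The map $\Phi_n(\cdot,x)$ multiplies distances by at least $1-L\gamma_n$. Lebesgue measure thus gives $\varepsilon_n=2DL\gamma_n$.
\end{enumerate}
Suppose next that the $\pi_\t$ have positive densities $w_\t$ with respect to a common measure, and that
\begin{equation}\label{eq:w}
|\log w_\t(x)-\log w_{\t'}(x)|\le L|\t-\t'|\qquad\text{for all }x .
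\end{equation}
Then \eqref{eq:compress} still holds after adding $L\sup_{\t,x}|\Phi_n(\t,x)-\t|$ to $\varepsilon_n$.

\begin{theo}\label{th:dev}
Assume \textbf{A1}, \textbf{A2} and \eqref{eq:compress}, and let $(X_1,\t_1)$ have density $u$ with respect to $\mu_1$. For $F:\Theta\times\X\to[0,1]$, set
\[
\mathcal E_n(F)=\frac1n\sum_{k=1}^n\big\{F(\t_k,X_{k+1})-\pi_{\t_k}(F(\t_k,\cdot))\big\}.
\]
Then, for any $r\in(0,1]$ and any measurable $\mathcal K\subseteq\Theta$,
\[
\PP\big(|\mathcal E_n(F)|\ge r,\ \t_{n+1}\in\mathcal K\big)\le 2\|u\|_{L^2(\mu_1)}\,\lambda_{n+1}(\mathcal K)^{1/2}\exp\Big(\frac12\sum_{k=1}^n\varepsilon_k-\frac{(1-\rho)nr^2}{24}\Big).
\]
\end{theo}

For instance, take running averages of a $[0,1]^D$-valued statistic, with $X_1\sim\pi$ and an independent $T_1$ uniform on $[0,1]^D$. The bound is then $2(n+1)^{D/2}\rme^{-(1-\rho)nr^2/24}$, uniformly over all adaptation rules. It remains informative as long as $D\log n=o((1-\rho)n)$.

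A rule that is merely measurable can misbehave on a null set. The next assumption excludes this.
\begin{hyp}{A3}
The mass of the singular part of the law of $(X_n,\t_n)$ with respect to $\mu_n$ tends to zero.
\end{hyp}
Under \eqref{eq:compress} absolute continuity is preserved, so it suffices to randomize the initial condition. In Section~\ref{sec:appli}, \textbf{A3} is checked for every deterministic start.

\begin{coro}\label{cor:lln}
Assume \textbf{A1} to \textbf{A3}, $\Theta\subseteq\R^D$, and $\lambda_n(\{|\t|\le r\})\le C(nr)^D$ for $r\ge1$. Assume that \eqref{eq:compress} holds for large $n$, with $\varepsilon_n\to0$. Then, for any bounded $F$, $\mathcal E_n(F)\to0$ almost surely on the event $\{\log(1+|\t_n|)=o(n)\}$.
\end{coro}

In example (ii) this covers all step sizes $\gamma_n\to0$, and the event is certain if $h$ is bounded.

It is essential in \textbf{A1} that the update use the \emph{new} state. Let $\pi$ be uniform on $\Z/2\Z$, and let $P_\t$, $\t\in\Z/2\Z$, move $x$ to $x+\t+\epsilon$, where $\epsilon$ is Bernoulli with mean $1/4$. If $\t_{n+1}=\t_n+X_{n+1}$, Theorem~\ref{th:dev} applies with counting measure. The state $1$ has limiting frequency $1/2$, although the kernel changes at half of the iterations. If instead $\t_{n+1}=\t_n+X_n$, then $X_{n+1}+\t_{n+1}=\epsilon_{n+1}$. Hence $X_{n+1}=\epsilon_n+\epsilon_{n+1}$ for $n\ge2$, and the frequency is $3/8$. Updates that use both $X_n$ and $X_{n+1}$, such as tuning by acceptance rates, therefore lie outside the present theory.

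We now turn to fluctuations. For the rest of this section $\Theta=\R^D$, $\lambda_n$ is as in example (i), and
\begin{equation}\label{eq:SA}
\t_{n+1}=\t_n+\frac{H(\t_n,X_{n+1})-\t_n}{n+1},\quad\text{that is,}\quad T_{n+1}=T_n+H(\t_n,X_{n+1}),\quad T_n=n\t_n .
\end{equation}
Any stochastic approximation with step size $1/(n+1)$ has this form. We allow $\G=\Z^D$ only if $H$ does not depend on $\t$ and $T_1,H$ take values in $\Z^D$. We speak of the \emph{moment case} when $H(\t,x)=H(x)$ and $\pi_\t=\pi$ for all $\t$. Set $g(\t)=\pi_\t(H(\t,\cdot))$.
\begin{hyp}{A4}
There are $\ts\in\R^D$ and a neighbourhood $\mathcal U$ of $\ts$ such that:
\begin{enumerate}[(a)]
\item $\t_n\to\ts$ a.s. (this need not be assumed in the moment case).
\item $g(\ts)=\ts$, and $g$ is differentiable at $\ts$. The eigenvalues of its Jacobian $B$ have real parts smaller than $1/2$.
\item $H(\cdot,x)$ is $L$-Lipschitz on $\mathcal U$ for all $x$, and $H_\star=H(\ts,\cdot)\in L^p(\pi_\star)$ for some $p\ge2$ with $p>D$.
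\item Either $\pi_\t=\pi_\star$ on $\mathcal U$, or $H_\star$ is bounded and $\pi_\t=w_\t\pi_\star$, where $w_\star=1$ and \eqref{eq:w} holds on $\mathcal U$.
\end{enumerate}
\end{hyp}
In the moment case \textbf{A4} reduces to $H\in L^p(\pi)$, with $\ts=\pi(H)$ and $B=0$. In general, \textbf{A4}-b is the classical condition for the rate $n^{-1/2}$. We also need the update to be random in every direction.
\begin{hyp}{A5}
One of the following holds.
\begin{enumerate}[(a)]
\item $H$ does not depend on $\t$, and $\sup\{|\pi_\star(\rme^{\rmi\omega\cdot H})|:\omega\in\widehat\G,\ |\omega|\ge s\}<1$ for all small $s>0$.
\item $\G=\R^D$, $\X=\R^d$, and there are points $x_1,\dots,x_\ell$ near which $\pi_\star$ has a density bounded away from zero. Moreover, $\partial_xH$ is continuous near each $(\ts,x_i)$, and the matrix $\mathsf J=[\partial_xH(\ts,x_1),\dots,\partial_xH(\ts,x_\ell)]$ has rank $D$.
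\end{enumerate}
\end{hyp}
\textbf{A5}-a is Cram\'er's condition on $\R^D$, and aperiodicity on $\Z^D$. The next theorem still assumes no regularity of $\t\mapsto P_\t$.

\begin{theo}\label{th:rate}
Assume \textbf{A1} to \textbf{A5} and \eqref{eq:SA}.
\begin{enumerate}[(i)]
\item $\t_n\to\ts$ a.s., and $n^{-1}\sum_{k=1}^nf(X_k)\to\pi_\star(f)$ a.s. for any $f\in L^q(\pi_\star)$, $q>1$.
\item For any $f\in L^2(\pi_\star)$, the following sequences are bounded in probability:
\[
\frac1{\sqrt n}\max_{j\le n}\Big|\sum_{k=1}^j\{f(X_k)-\pi_\star(f)\}\Big|,\qquad\frac1{\sqrt n}\max_{j\le n}j|\t_j-\ts| .
\]
\item In the moment case, the law of $X_n$ converges to $\pi$ in total variation.
\end{enumerate}
\end{theo}

A Gaussian limit requires one more condition. It concerns the single point $\ts$ and involves no rate.
\begin{hyp}{A6}
For any bounded $f$ and any $r>0$,
\[
\lim_{n\to\infty}n^{-D/2}\int_{\{t\in\G:\,|t-n\ts|\le r\sqrt n\}}\|P_{t/n}f-P_\star f\|_{1,\star}\,\rmd t=0 .
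\]
\end{hyp}
This holds if $P_\t f\to P_\star f$ in $\pi_\star$-probability as $\t\to\ts$. When $\G=\R^D$, it says that $\ts$ is a Lebesgue point of $\t\mapsto P_\t f$.

For $f\in L^2(\pi_\star)$, set
\[
\Lambda f=\sum_{k\ge0}\{P_\star^kf-\pi_\star(f)\},\qquad \sigma^2(f)=\|\Lambda f\|_{2,\star}^2-\|P_\star\Lambda f\|^2_{2,\star}.
\]
Thus $\sigma^2(f)$ is the asymptotic variance of the Markov chain with kernel $P_\star$. Let $(W_s(f))_{s\ge0}$ be a Brownian motion depending linearly on $f$, with variance $s\sigma^2(f)$. For vector-valued functions it is defined coordinatewise.

\begin{theo}\label{th:clt}
Assume \textbf{A1} to \textbf{A6} and \eqref{eq:SA}. Let $f\in L^2(\pi_\star)$ be such that $\t\mapsto\pi_\t(f)$ is differentiable at $\ts$, with gradient $\alpha$. The processes
\[
Z^n_s=\frac{\lfloor ns\rfloor}{\sqrt n}(\t_{\lfloor ns\rfloor}-\ts),\qquad S^n_s=\frac1{\sqrt n}\sum_{k=1}^{\lfloor ns\rfloor}\{f(X_k)-\pi_\star(f)\},\qquad s\in[0,1],
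\]
taken to be zero for $s<1/n$, converge jointly in distribution in the Skorokhod space to
\[
Z_s=\int_0^s(s/u)^B\,\rmd W_u(H_\star),\qquad S_s=W_s(f)+\int_0^s\alpha\cdot Z_u\,\frac{\rmd u}u .
\]
In particular, if $\pi_\t=\pi$ for all $\t$, then for every $f\in L^2(\pi)$,
\[
\frac1{\sqrt n}\sum_{k=1}^n\{f(X_k)-\pi(f)\}\stackrel{\mathcal D}{\longrightarrow}\mathcal N\big(0,\sigma^2(f)\big).
\]
\end{theo}

With a fixed target, the algorithm is therefore asymptotically as efficient as if $\ts$ were known. In general, exchanging the two integrals shows that the variance of $S_1$ is
\[
\int_0^\infty \rme^{-u}\,\sigma^2\Big(f+\alpha\cdot\int_0^u\rme^{vB}H_\star\,\rmd v\Big)\rmd u .
\]
If $B=0$ and $W(f)$, $W(H_\star)$ are uncorrelated, this equals $\sigma^2(f)+2\sigma^2(\alpha\cdot H_\star)$. This is the form found in \cite{FMPV} for interacting tempering.

Our last general result describes what happens when $\ts$ lies on a discontinuity of the rule.

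\begin{theo}\label{th:pde}
Assume \textbf{A1} to \textbf{A5} and \eqref{eq:SA}, in the moment case with $\G=\R^D$. Suppose that, for almost every $y\in\R^D$, $P_{\ts+ry}$ converges strongly on $L^2(\pi)$ to an operator $P^{(y)}$ as $r\downarrow0$. Set $\bar H=H-\pi(H)$ and
\[
A_{ij}(y)=\frac12\pi(\bar H_i\bar H_j)+\sum_{k\ge1}\pi\big(\bar H_j\,(P^{(y)})^k\bar H_i\big).
\]
Then $\sqrt n(\t_n-\ts)$ converges in distribution to the law with density $\Gamma(1,\cdot,0)$, where $\Gamma$ is the fundamental solution of $\partial_sM=\operatorname{div}(A\nabla M)$.
\end{theo}

Take $D=1$, and let $\sigma_\pm^2$ be the asymptotic variances of $H$ under the right and left limits of the kernel. Then $A=\sigma_\pm^2/2$ on the two half-lines, and
\[
\Gamma(s,y,0)=c\,s^{-1/2}\exp\big(-y^2/(2s\sigma_\pm^2)\big)\qquad\text{for }\pm y\ge0,
\]
where $c$ is the normalizing constant. Indeed, this function solves the equation on each side, and at the origin it is continuous with zero flux. If $\sigma_+\ne\sigma_-$, the limit is neither Gaussian nor centered. So \textbf{A6} cannot be removed from Theorem~\ref{th:clt}.

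\section{Application to covariance-adapted samplers}\label{sec:appli}

Let $\X=\R^d$ and $H(x)=(x,xx^T)$, viewed as a vector of dimension $D=d(d+3)/2$. Start from an arbitrary $(X_1,T_1)$ and let $\t_n$ follow \eqref{eq:SA}. Then $\t_n$ determines the running mean and covariance of the output.
\begin{hyp}{I1}
$\pi$ is a positive continuous density with a finite moment of some order larger than $d(d+3)$.
\end{hyp}
\begin{hyp}{I2}
$Q$ is a geometrically ergodic random walk Metropolis kernel for $\pi$, with a fixed non-degenerate Gaussian increment.
\end{hyp}
Both conditions hold for the targets with super-exponential tails and regular contours studied in \cite{JH}. Let $\{K_\t,\t\in\R^D\}$ be \emph{any} measurable family of $\pi$-invariant kernels. Fix $\beta\in(0,1]$ and set
\[
P_\t=\beta Q+(1-\beta)K_\t .
\]
A fixed component of this kind is a common precaution \cite{RR09}.

\begin{theo}\label{th:appli}
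Assume \textbf{I1} and \textbf{I2}. For every initial condition, the following hold.
\begin{enumerate}[(i)]
\item All the conclusions of Theorem~\ref{th:rate} hold, with $\ts=\pi(H)$.
\item Suppose that $K_\t f\to K_\star f$ in $L^1(\pi)$ as $\t\to\ts$, for all bounded continuous $f$. Then every $f\in L^2(\pi)$ satisfies the functional CLT with the asymptotic variance of $P_\star$.
\item With no condition on the family, for Lebesgue almost every $v\in\R^D$, the algorithm that uses $P_{\t_n+v}$ at time $n$ satisfies the functional CLT for every $f\in L^2(\pi)$, with the asymptotic variance of $P_{\ts+v}$.
\end{enumerate}
\end{theo}

For example, let $K_\t$ be a Hamiltonian kernel whose inverse mass matrix is the covariance encoded by $\t$, and let $K_\t=Q$ if this matrix is not positive definite. Suppose that $\nabla\log\pi$ is continuous and that the step size and the number of leapfrog steps are fixed. Then the hypothesis of (ii) follows by dominated convergence. Parts (i) and (iii) also cover the No-U-Turn sampler, which is $\pi$-invariant \cite{DGKSV}, and Gibbs samplers whose blocks are chosen by clustering the empirical correlations. No ergodic property of these kernels is needed, and the adaptation never has to stop.

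\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section~\ref{sec:main}}

\subsubsection{Proof of Theorem~\ref{th:dev} and Corollary~\ref{cor:lln}}

Set $\bar F(\t,x)=F(\t,x)-\pi_\t(F(\t,\cdot))$ and $z=(1-\rho)r/12$. We may assume that $u\in L^2(\mu_1)$. Consider the measures
\[
h\mapsto\PE\Big[h(X_k,\t_k)\exp\Big(z\sum_{j<k}\bar F(\t_j,X_{j+1})\Big)\Big],\qquad k\ge1 .
\]
Suppose that the $k$-th one has a density $u_k\in L^2(\mu_k)$. The next one is the image of $v\mu_k$ under $(x,\t)\mapsto(x,\Phi_k(\t,x))$, where $v(\cdot,\t)=\rme^{z\bar F(\t,\cdot)}P^*_\t u_k(\cdot,\t)$. By Cauchy--Schwarz and \eqref{eq:compress}, its value at $h$ is at most $\rme^{\varepsilon_k/2}\|v\|_{L^2(\mu_k)}\|h\|_{L^2(\mu_{k+1})}$. So it has a density $u_{k+1}$. Applying Lemma~\ref{lem:tilt} for each $\t$ gives
\[
\|u_{k+1}\|_{L^2(\mu_{k+1})}\le\exp\Big(\frac{\varepsilon_k}2+\frac{6z^2}{1-\rho}\Big)\|u_k\|_{L^2(\mu_k)} .
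\]
By Markov's inequality and Cauchy--Schwarz,
\[
\PP(\mathcal E_n(F)\ge r,\ \t_{n+1}\in\mathcal K)\le \rme^{-znr}\|u_{n+1}\|_{L^2(\mu_{n+1})}\lambda_{n+1}(\mathcal K)^{1/2}.
\]
Now $6z^2/(1-\rho)-zr=-(1-\rho)r^2/24$. The same bound for $1-F$ completes the proof of the theorem.

For the corollary, let $N$ be large. By \textbf{A3}, the law of $(X_N,\t_N)$ is as close as we wish, in total variation, to a law with a bounded density. It is enough to treat the process started from the latter at time $N$. Apply the theorem to this process with $\mathcal K=\{|\t|\le\rme^{\delta n}\}$ and $D\delta=(1-\rho)r^2/24$. The bound is summable in $n$, and the Borel--Cantelli lemma concludes. \qed

\subsubsection{A reduction}\label{sec:reduc}

From now on \textbf{A1} to \textbf{A5} and \eqref{eq:SA} are in force. By \textbf{A4}-b and Lyapunov's theorem, there are $b\in(0,1/2)$ and a scalar product on $\R^D$ with $\langle y,By\rangle<b|y|^2$ for $y\ne0$. We use the associated norm on the parameter space.

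Take a closed ball in $\mathcal U$ with center $\ts$ and small radius $\eta$. Replace $P_\t$, $\pi_\t$ and $H(\t,\cdot)$ by their values at the radial projection of $\t$ on this ball. In the moment case, make no replacement. Set $w_\t=1$ if $\pi_\t=\pi_\star$ on $\mathcal U$. In the new model $H(\cdot,x)$ is globally Lipschitz, uniformly in $x$, and for all $\t,x,k$,
\begin{gather}
\langle\t-\ts,g(\t)-\ts\rangle\le b|\t-\ts|^2,\qquad|g(\t)-\ts|\le C|\t-\ts|,\qquad\|H(\t,\cdot)\|_{p,\t}\le C,\label{eq:R1}\\
C^{-1}\le w_\t\le C,\qquad|w_\t-1|\le C|\t-\ts|,\qquad|\log w_{\Phi_k(\t,x)}(x)-\log w_\t(x)|\le C/k .\label{eq:R2}
\end{gather}
For the last bound, note that an update moves the projection by at most $(\eta+|H(\t,x)-\ts|)/(k+1)$, and that $H$ is bounded unless $w\equiv1$.

Start the new model at a large time $N$, from a law having a bounded density with respect to $\mu_N$ and under which $T_N$ is bounded. By \textbf{A3} and \textbf{A4}-a, we can choose $N$ and this law, and couple the two processes, so that they agree at all times $n\ge N$ with probability arbitrarily close to one. In the moment case only \textbf{A3} is used. It is therefore enough to prove Theorems~\ref{th:rate}, \ref{th:clt} and~\ref{th:pde} for the new process, with sums starting at $N$. Constants may depend on $N$ and on the initial law.

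We work in the variable $t=k\t$, so that $\mu_k(\rmd x,\rmd t)=\pi_{t/k}(\rmd x)\rmd t$. Set
\[
V_k=T_k-k\ts,\qquad\tau_k(x,t)=\big(x,\,t+H(t/k,x)\big).
\]
For fixed $x$, the map $t\mapsto t+H(t/k,x)$ is either a translation or a $C/k$-Lipschitz perturbation of the identity of $\R^D$. For $k\ge N$ it is thus a bijection that changes $\rmd t$ by a factor $1+O(1/k)$. With \eqref{eq:R2}, this shows that
\begin{equation}\label{eq:jac}
\text{the image of $\mu_k$ under $\tau_k$ is $J_k\,\mu_{k+1}$, where }|J_k-1|\le C/k\le1/2 .
\end{equation}

\subsubsection{Proof of Theorem~\ref{th:rate}}

We need three lemmas. Let $u_k$ be the density of $(X_k,T_k)$ with respect to $\mu_k$, and set
\[
\bar u_k(t)=\pi_{t/k}(u_k(\cdot,t)),\qquad e_k=u_k-\bar u_k,\qquad a_k=\mu_k(u_k^2),\qquad d_k=\mu_k(e_k^2).
\]
Thus $\bar u_k$ is the density of $T_k$, and $a_k=\int\bar u_k^2\,\rmd t+d_k$. The first lemma says that the law of $T_k$ must spread out.

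\begin{lemma}\label{lem:nash}
For $n\ge N$, $a_n+\sum_{k\ge n}d_k\le Cn^{-D/2}$.
\end{lemma}

\begin{proof}
The density of $(X_{k+1},T_k)$ with respect to $\mu_k$ is $v_k=\bar u_k+P^*_{t/k}e_k$. By \eqref{eq:jac},
\begin{equation}\label{eq:forward}
u_{k+1}\circ\tau_k=(J_k\circ\tau_k)\,v_k .
\end{equation}
Hence $a_{k+1}=\mu_k((J_k\circ\tau_k)v_k^2)$, and \textbf{A2} gives
\begin{equation}\label{eq:energy}
a_{k+1}\le(1+C/k)\,a_k-(1-\rho^2)\,d_k .
\end{equation}
Set $\delta_k(x,t)=\bar u_{k+1}(t+H(t/k,x))-\bar u_k(t)$. By \eqref{eq:forward},
\[
\delta_k=P^*_{t/k}e_k-e_{k+1}\circ\tau_k+(J_k\circ\tau_k-1)v_k,
\]
so that $\iint\delta_k^2\,\pi_\star(\rmd x)\rmd t\le C(d_k+d_{k+1}+a_k/k^2)$.

Take $\ell$, $\nu$, $(\chi_i)$ and $(t_i)$ from Lemma~\ref{lem:nondeg}, and set $\zeta_k=d_k+\dots+d_{k+\ell}$. We have
\[
\bar u_{k+\ell}(t_\ell)-\bar u_k(t_0)=\sum_{i=1}^\ell\delta_{k+i-1}(\chi_i,t_{i-1}).
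\]
Given $\chi_1,\dots,\chi_{i-1}$, the bijection $t_0\mapsto t_{i-1}$ changes $\rmd t$ by a bounded factor. Squaring, taking expectations and integrating over $t_0$, we obtain
\[
\iint|\bar u_{k+\ell}(t+h)-\bar u_k(t)|^2\,\nu(\rmd h)\rmd t\le C(\zeta_k+a_k/k^2).
\]
Let $\hat u_k$ be the Fourier transform of $\bar u_k$, with $\rmd\omega$ normalized for Plancherel's identity. For complex $z,z'$ we have $\int|\rme^{-\rmi\omega\cdot h}z'-z|^2\nu(\rmd h)\ge(1-|\hat\nu(\omega)|^2)|z|^2$. Therefore
\begin{equation}\label{eq:H1}
\int(|\omega|^2\wedge1)\,|\hat u_k(\omega)|^2\,\rmd\omega\le C(\zeta_k+a_k/k^2).
\end{equation}
Since $|\hat u_k|\le1$, splitting the frequencies at $|\omega|=s\le1$ yields
\[
a_k\le Cs^D+Cs^{-2}(\zeta_k+a_k/k^2).
\]
Take $s^2=K/k$. This gives a lower bound on $\zeta_k$, which we insert in \eqref{eq:energy} iterated $\ell+1$ times. For $k\ge K$,
\[
a_{k+\ell+1}\le\Big(1-\frac{cK-C}k\Big)a_k+C_K\,k^{-1-D/2},
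\]
where $c,C$ do not depend on $K$. Fix $K$ large. Then $\tilde a_k=k^{D/2}a_k$ satisfies $\tilde a_{k+\ell+1}\le(1-1/k)\tilde a_k+C/k$ for large $k$, and so it is bounded. Summing \eqref{eq:energy} over $k\ge n$ gives the bound on $\sum_{k\ge n}d_k$.
\end{proof}

The second lemma replaces the usual argument based on the Poisson equation. Its proof never compares two different kernels. For a function $\Psi(\t,x,y)$, let $\|\Psi\|_{q,\t}$ be the $L^q$ norm of $\Psi(\t,\cdot,\cdot)$ under $\pi_\t(\rmd x)P_\t(x,\rmd y)$. Call $\Psi$ \emph{centered} if it has mean zero under this measure for every $\t$. For $N\le m\le n$ and $r\ge1$, set
\begin{equation}\label{eq:I}
I_q(\Psi)=m^{-1-D/2}\sum_{k=m}^n\int_{|t-k\ts|\le r\sqrt m}\|\Psi\|^q_{q,t/k}\,\rmd t\ \le\ C\,\frac nm\,r^D\sup_\t\|\Psi\|_{q,\t}^q .
\end{equation}

\begin{lemma}\label{lem:max}
Let $n\le Km$. Suppose that $q=1$, or that $q>1$ and $\Psi$ is centered. Then, for $z>0$,
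\[
\PP\Big(\max_{m\le j\le n}\Big|\sum_{k=m}^j\Psi(\t_k,X_k,X_{k+1})\un_{|V_k|\le r\sqrt m}\Big|>z\Big)^2\le C_{q,K}\,\frac{m^{(q/2)\vee1}}{z^q}\,I_q(\Psi).
\]
\end{lemma}

\begin{proof}
Let $\MM$ be the $\sigma$-finite law of the path $(X_k,T_k)_{m\le k\le n+1}$ started from $\mu_m$. The true law has density $u_m(X_m,T_m)$ with respect to $\MM$. By Cauchy--Schwarz and Lemma~\ref{lem:nash}, any event $E$ of this path satisfies
\begin{equation}\label{eq:CS}
\PP(E)^2\le Cm^{-D/2}\,\MM(E).
\end{equation}

Let $\MM'$ be the law of the following backward chain. Start $(X_{n+1},T_{n+1})$ from $\mu_{n+1}$. Given $(X_{k+1},T_{k+1})$, set $(X_{k+1},T_k)=\tau_k^{-1}(X_{k+1},T_{k+1})$ and draw $X_k$ from $P^*_{\t_k}(X_{k+1},\cdot)$. The definition of $P^*_\t$, \eqref{eq:jac} and induction on $n$ give
\[
\rmd\MM=\prod_{k=m}^nJ_k(X_{k+1},T_{k+1})\,\rmd\MM'.
\]
So $\MM$ and $\MM'$ are within a constant factor of each other. The same identity for paths ending at time $k$ shows that the law of $(X_k,T_k)$ under $\MM$ is at most $C\mu_k$. Hence, under both measures, the law of $(T_k,X_k,X_{k+1})$ is at most
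\begin{equation}\label{eq:marg}
C\,\rmd t\,\pi_{t/k}(\rmd x)P_{t/k}(x,\rmd y).
\end{equation}
For $q=1$, the lemma follows from \eqref{eq:CS}, \eqref{eq:marg} and Markov's inequality.

Let $q>1$ and fix $\t$. The operator $(P_\t P^*_\t)^j-\pi_\t$ has norm at most $\rho^{2j}$ on $L^2(\pi_\t)$, and at most $2$ on $L^1$ and $L^\infty$. By the Riesz--Thorin theorem, its norms on $L^q$ are summable in $j$, uniformly in $\t$. Set
\begin{gather*}
\psi(x)=\int P_\t(x,\rmd y)\Psi(\t,x,y),\qquad h=\sum_{j\ge0}(P_\t P_\t^*)^j\psi,\\
\Psi^-(\t,x,y)=h(x)-P^*_\t h(y),\qquad\Psi^+=\Psi-\Psi^- .
\end{gather*}
Since $\pi_\t(\psi)=0$, we have $\|\Psi^\pm\|_{q,\t}\le C\|\Psi\|_{q,\t}$. Moreover, almost everywhere,
\[
\int P_\t(x,\rmd y)\Psi^+(\t,x,y)=0,\qquad\int P^*_\t(y,\rmd x)\Psi^-(\t,x,y)=0 .
\]
Let $D_k^\pm=\Psi^\pm(\t_k,X_k,X_{k+1})\un_{|V_k|\le r\sqrt m}$. Under $\MM$, given the initial state, the $D_k^+$ are martingale differences. Under $\MM'$, given the final state, the $D_k^-$ are martingale differences in reversed time. This is because $T_k$ is a function of $(X_{k+1},T_{k+1})$.

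For $n-m+1$ martingale differences $D_k$, the inequalities of Doob and Burkholder bound the $q$-th moment of the maximal partial sum by $Cm^{(q/2-1)\vee0}\sum_k\PE|D_k|^q$. Apply this conditionally on the initial or final state, and integrate. A sum of the $D_k^-$ over $[m,j]$ is a difference of two backward partial sums. By \eqref{eq:marg}, the $q$-th moment under $\MM$ of the maximum in the lemma is thus at most $Cm^{(q/2)\vee1}m^{D/2}I_q(\Psi)$. Markov's inequality and \eqref{eq:CS} complete the proof.
\end{proof}

The third lemma says that the law of $T_k$ does not spread too much.

\begin{lemma}\label{lem:tight}
Set $\kappa=(p-D)/2>0$ and $R_m=m^{-1/2}\max_{m\le k\le2m}|V_k|$. For $m=2^jN$, $j\ge0$, and $r\ge1$, we have $\PP(R_m>r)\le Cr^{-\kappa}$.
\end{lemma}

\begin{proof}
Write $V_{k+1}=V_k+G_k+\xi_{k+1}$, where
\[
G_k=g(\t_k)-\ts,\qquad\xi_{k+1}=H(\t_k,X_{k+1})-g(\t_k).
\]
By \eqref{eq:R1}, $|G_k|\le C|V_k|/k$ and $\langle V_k,G_k\rangle\le b|V_k|^2/k$. For $m\le j\le 2m$, let $\Sigma_j=\sum_{k=m}^{j-1}\xi_{k+1}$. Gronwall's lemma gives
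\begin{equation}\label{eq:gron}
|V_j|\le C\Big(|V_m|+\max_{m\le k\le j}|\Sigma_k|\Big).
\end{equation}
Set $\Delta=\max_{m\le j\le2m}|\Sigma_j|$, $U=|V_m|+\Delta$ and $Y_k=V_k-\Sigma_k$. Since $Y_{k+1}=Y_k+G_k$,
\[
|Y_{k+1}|^2\le(1+2b/k)|Y_k|^2+C\Delta U/m+CU^2/m^2 .
\]
Iterating over the block gives $|V_{2m}|^2\le2^{2b}|V_m|^2+C\Delta U+CU^2/m$. Recall that $b<1/2$ and that $N$ is large. With $r_m=|V_m|/\sqrt m$, there are thus $\vartheta\in(0,1)$ and $C_0$ such that
\begin{equation}\label{eq:contract}
r_{2m}\le\vartheta r_m+C_0\Delta/\sqrt m .
\end{equation}

Fix $\vartheta'\in(\vartheta,1)$ and set $\epsilon=(1-\vartheta/\vartheta')/C_0$. Suppose that $r_m\le r/\vartheta'$, and let $j$ be the first index with $|\Sigma_j|>\epsilon r\sqrt m$. By \eqref{eq:gron}, $|V_k|\le Cr\sqrt m$ for $m\le k<j$. So $\Sigma_j$ is a sum of the form treated in Lemma~\ref{lem:max}, with radius $Cr$. That lemma with $q=p$, together with \eqref{eq:I}, gives
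\begin{equation}\label{eq:block}
\PP\big(r_m\le r/\vartheta',\ \Delta>\epsilon r\sqrt m\big)\le Cr^{(D-p)/2}=Cr^{-\kappa}.
\end{equation}
By \eqref{eq:contract}, $\PP(r_{2m}>r)\le\PP(r_m>r/\vartheta')+Cr^{-\kappa}$. Iterate this down to time $N$, where $r_N$ is bounded. The error terms form a geometric series, so $\PP(r_m>r)\le Cr^{-\kappa}$. Finally, use \eqref{eq:gron} and \eqref{eq:block} once more.
\end{proof}

\begin{proof}[Proof of (i)]
We may assume that $q\le2$. Let $m$ range over $2^jN$, and let $\delta>0$ be small. By Lemma~\ref{lem:tight}, almost surely $R_m\le m^\delta$ eventually. Hence $\t_n\to\ts$, and $\pi_{\t_n}(f)\to\pi_\star(f)$ by \eqref{eq:R2}. Apply Lemma~\ref{lem:max} to $\Psi=f(x)-\pi_\t(f)$, with $n=2m$, $r=m^\delta$ and $z=m^{1-\delta}$. Its right-hand side is at most $Cm^{1-q+(q+D)\delta}$, a negative power of $m$. By the Borel--Cantelli lemma, the partial sums of $f(X_k)-\pi_{\t_k}(f)$ over $[m,2m]$ are eventually bounded by $m^{1-\delta}$. This proves (i).
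\end{proof}

\begin{proof}[Proof of (ii)]
By \eqref{eq:R2}, $\sum_{k=m}^{2m}|\pi_{\t_k}(f)-\pi_\star(f)|\le CR_m\sqrt m$. For $z\ge1$, use Lemmas~\ref{lem:max} and~\ref{lem:tight} with $q=2$ and $r=z^{1/D}$. They give
\[
\PP\Big(R_m+m^{-1/2}\max_{m\le j\le2m}\Big|\sum_{k=m}^j\{f(X_k)-\pi_\star(f)\}\Big|>Cz\Big)\le Cz^{-\kappa/D}+Cz^{-1/2}.
\]
Replace $z$ by $z(n/m)^{1/4}$ and sum over the blocks with $m\le n$. Both the thresholds and the probabilities form geometric series, and (ii) follows.
\end{proof}

\begin{proof}[Proof of (iii)]
Here $J_k=1$, so \eqref{eq:energy} holds with $C=0$. We first show that $d_n=o(n^{-D/2})$. By Lemma~\ref{lem:nash}, $\sum_{n/2\le j\le n}\zeta_j\le Cn^{-D/2}$. Comparing with the harmonic series, we find $j\in[n/2,n]$ such that
\[
\zeta_j\le\frac{Cn^{-D/2}}{m\log n},\qquad\text{where }m=n+1-j .
\]
Set $s^2=1/(m\sqrt{\log n})$, and let $l_k$ be the $L^2$ norm of $\hat u_k$ on $\{|\omega|\le s\}$. By \eqref{eq:H1}, $l_j^2\ge a_j-o(n^{-D/2})$.

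Let $\phi_k(x,\cdot)$ be the Fourier transform of $t\mapsto P^*_{t/k}e_k(x,t)$. It is centered in $x$, so \eqref{eq:forward} gives
\[
\hat u_{k+1}(\omega)=\pi(\rme^{\rmi\omega\cdot H})\,\hat u_k(\omega)+\pi\big((\rme^{\rmi\omega\cdot H}-1)\,\phi_k(\cdot,\omega)\big).
\]
Since $H\in L^2(\pi)$, we have $|\pi(\rme^{\rmi\omega\cdot H})|\ge1-C|\omega|^2$, and thus $l_{k+1}\ge l_k-Cs^2\sqrt{a_k}-Cs\sqrt{d_k}$. Summing over $j\le k\le n$ and using Lemma~\ref{lem:nash},
\[
l_{n+1}\ge l_j-C(s^2m+s\sqrt m)\,n^{-D/4}=l_j-o(n^{-D/4}).
\]
Consequently $(1-\rho^2)d_n\le a_n-a_{n+1}\le a_j-l_{n+1}^2=o(n^{-D/2})$.

Now let $|f|\le1$. Splitting the integral at $|t-n\ts|=r\sqrt n$ gives
\[
|\PE f(X_n)-\pi(f)|=|\mu_n(fe_n)|\le C(r^Dn^{D/2}d_n)^{1/2}+2\,\PP(|V_n|>r\sqrt n).
\]
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:clt}}

Fix $\delta\in(0,1)$ and set $m=\lfloor\delta n\rfloor$. By Theorem~\ref{th:rate}(ii), if $r$ is large then all the indicators in Lemma~\ref{lem:max} equal one, with probability close to one. That lemma therefore has two consequences, in which $\Psi$ may depend on $n$.
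\begin{enumerate}[(P1)]
\item If $I_1(\Psi)\to0$ for each $r$, then $n^{-1}\sum_{k=m}^n|\Psi(\t_k,X_k,X_{k+1})|\to0$ in probability.
\item If $\Psi$ is centered and $I_2(\Psi)\to0$ for each $r$, then the partial sums of $\Psi(\t_k,X_k,X_{k+1})$ over $[m,n]$ are uniformly $o_\PP(\sqrt n)$.
\end{enumerate}
By \eqref{eq:R2}, the operators $P_\t$ are uniformly bounded on $L^1(\pi_\star)$ and $L^2(\pi_\star)$. Approximating by bounded functions, we deduce from \textbf{A6} that
\begin{equation}\label{eq:A6}
I_q\big((P_\t-P_\star)h\big)\to0\qquad\text{for }h\in L^q(\pi_\star),\ q\in\{1,2\}.
\end{equation}

\emph{Martingale approximation.} We solve the Poisson equation at $\ts$ only. Set $\varphi=\Lambda f$ and $D_{k+1}=\varphi(X_{k+1})-P_{\t_k}\varphi(X_k)$. Then
\[
f(X_k)-\pi_{\t_k}(f)=D_{k+1}+\varphi(X_k)-\varphi(X_{k+1})+\Xi(\t_k,X_k),
\]
where $\Xi(\t,\cdot)=(P_\t-P_\star)\varphi+\pi_\star(f)-\pi_\t(f)$. The function $\Xi$ is centered, since it equals $f-\pi_\t(f)-(\varphi-P_\t\varphi)$. By \eqref{eq:A6} and \eqref{eq:R2}, (P2) applies to it. Next, (P1) applies to $\varphi^2\un_{|\varphi|>\epsilon\sqrt n}$, evaluated at $x$ or at $y$, for each $\epsilon>0$. Hence
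\begin{equation}\label{eq:maxphi}
\max_{m\le k\le n+1}|\varphi(X_k)|=o_\PP(\sqrt n),
\end{equation}
and the telescoping terms are negligible.

\emph{Convergence of the martingale.} The conditional variance of $D_{k+1}$ is $F_{\t_k}(X_k)$, where $F_\t=P_\t(\varphi^2)-(P_\t\varphi)^2$. By \eqref{eq:A6} and Cauchy--Schwarz, (P1) applies to $F_\t-F_\star$. Write $F_\star$ as the sum of a bounded function and a function of small $L^1(\pi_\star)$ norm. Apply Theorem~\ref{th:rate}(i) to the first, and Lemma~\ref{lem:max} with $q=1$ to the second. This gives
\[
\frac1n\sum_{k=m}^{\lfloor ns\rfloor}F_{\t_k}(X_k)\stackrel{\PP}{\longrightarrow}(s-\delta)\,\pi_\star(F_\star)=(s-\delta)\,\sigma^2(f),\qquad s\in[\delta,1].
\]
Under the measures $\pi_\t(\rmd x)P_\t(x,\rmd y)$, the variables $\varphi(y)^2$ are uniformly integrable, by \eqref{eq:R2}. So are their conditional expectations, and therefore so are the variables $(\varphi(y)-P_\t\varphi(x))^2$. The conditional Lindeberg condition then follows from (P1).

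These are the two hypotheses of the martingale invariance principle \cite[Theorem VIII.3.33]{JS}. Since $D_{k+1}$ is linear in $f$, the principle applies jointly to $f$ and to the coordinates of $H_\star$. Furthermore, $\xi_{k+1}$ differs from $H_\star(X_{k+1})-\pi_{\t_k}(H_\star)$ by a centered function bounded by $C|\t_k-\ts|$, to which (P2) applies. Replacing $H_\star(X_{k+1})$ by $H_\star(X_k)$ costs $o_\PP(\sqrt n)$, as in \eqref{eq:maxphi}. We conclude that, as processes on $[\delta,1]$,
\begin{equation}\label{eq:W}
\frac1{\sqrt n}\sum_{m\le k<\lfloor ns\rfloor}\big(\xi_{k+1},\ f(X_k)-\pi_{\t_k}(f)\big)\stackrel{\mathcal D}{\longrightarrow}\big(W_s(H_\star)-W_\delta(H_\star),\ W_s(f)-W_\delta(f)\big).
\end{equation}

\emph{Identification of the limit.} We have $\max_{m\le k\le n}|\t_k-\ts|=O_\PP(n^{-1/2})$. Hence, uniformly in these $k$,
\[
g(\t_k)-\ts=BV_k/k+o_\PP(n^{-1/2}),\qquad\pi_{\t_k}(f)-\pi_\star(f)=\alpha\cdot V_k/k+o_\PP(n^{-1/2}).
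\]
So $(Z^n_s-Z^n_\delta,S^n_s-S^n_\delta)$ equals the left-hand side of \eqref{eq:W} plus $\int_\delta^s(BZ^n_u,\alpha\cdot Z^n_u)\,\rmd u/u$, up to an error that is uniformly $o_\PP(1)$. By Theorem~\ref{th:rate}(ii), $\delta^{-1/2}\sup_{s\le\delta}(|Z^n_s|+|S^n_s|)$ is bounded in probability, uniformly in $n$ and $\delta$.

It follows that $(Z^n,S^n)$ is tight, and that any limit point $(Z,S)$ is continuous with $|Z_\delta|+|S_\delta|=O_\PP(\sqrt\delta)$. On $(0,1]$ it satisfies
\[
\rmd Z_s=BZ_s\,\frac{\rmd s}s+\rmd W_s(H_\star),\qquad\rmd S_s=\alpha\cdot Z_s\,\frac{\rmd s}s+\rmd W_s(f).
\]
Thus $Z_s=(s/\delta)^BZ_\delta+\int_\delta^s(s/u)^B\rmd W_u(H_\star)$. The first term is $O_\PP(\delta^{1/2-b})$. Letting $\delta\to0$ identifies $Z$, and then $S$. \qed

\subsubsection{Proof of Theorem~\ref{th:pde}}

By \textbf{A5}, the matrix $\Sigma=\pi(\bar H\bar H^T)$ is positive definite. The operators $P^{(y)}$ inherit \textbf{A2}, so $A$ is bounded. For $\omega\in\R^D$, let $h=\sum_{k\ge0}(P^{(y)})^k(\omega\cdot\bar H)$. Then
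\[
2\,\omega\cdot A(y)\omega=\|h\|_2^2-\|P^{(y)}h\|_2^2\ge\frac{1-\rho}{1+\rho}\,\omega\cdot\Sigma\omega .
\]
Hence Theorem~\ref{th:aronson} applies to $A$.

For $s>0$ and $k=\lfloor ns\rfloor\ge N$, set
\[
M^n(s,y)=n^{D/2}\,\bar u_k(k\ts+\sqrt ny),\qquad E^n(s,y,x)=n^{(D+1)/2}\,e_k(x,k\ts+\sqrt ny).
\]
Let $\tilde E^n$ be obtained by applying $P^*_{\ts+\sqrt ny/k}$ to $E^n$ in the variable $x$. Note that $M^n(s,\cdot)$ is the density of $V_k/\sqrt n$. Below, unspecified integrals are with respect to $\rmd s\,\rmd y\,\pi(\rmd x)$. By Lemma~\ref{lem:nash}, for each $\delta>0$ and large $n$,
\begin{equation}\label{eq:L2}
\sup_{s\ge\delta}\int M^n(s,y)^2\,\rmd y+\int_{s\ge\delta}(E^n)^2\le C\delta^{-D/2}.
\end{equation}
From any subsequence we can thus extract one along which $M^n\to M$ and $E^n\to E$ weakly in $L^2$, locally in $s>0$. The limit $E$ is centered in $x$. Since $P_{\ts+\sqrt ny/k}\to P^{(y)}$ strongly, dominated convergence shows that $\tilde E^n$ converges weakly to $\tilde E=(P^{(y)})^*E$.

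Let $\psi(s,y)$ be smooth with compact support in $(0,\infty)\times\R^D$, and set $\psi^n(s,y,x)=\psi(s,y+\bar H(x)/\sqrt n)$. For $\phi\in L^2(\pi)$, \eqref{eq:forward} gives
\begin{equation}\label{eq:weak}
\int\big(M^n+n^{-1/2}E^n\big)(s+1/n,\cdot)\;\psi\,\phi=\int\big(M^n+n^{-1/2}\tilde E^n\big)\,\psi^n\phi .
\end{equation}
Since $H\in L^2(\pi)$, Taylor's formula and dominated convergence give the $L^2$ limits
\[
\psi^n\phi\to\psi\phi,\qquad\sqrt n(\psi^n-\psi)\to\bar H\cdot\nabla\psi,\qquad n\int(\psi^n-\psi)\,\pi(\rmd x)\to\tfrac12\operatorname{tr}(\Sigma\nabla^2\psi).
\]

First take $\pi(\phi)=0$ and multiply \eqref{eq:weak} by $\sqrt n$. In the limit,
\[
\int(E-\tilde E)\,\psi\,\phi=\int M\,(\bar H\cdot\nabla\psi)\,\phi .
\]
Choosing for $\phi$ the coordinates of $\Sigma^{-1}\bar H$ shows that $\nabla M\in L^2$, locally in $s$. A general $\phi$ then gives $E-\tilde E=-\bar H\cdot\nabla M$. Hence
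\[
\tilde E=-\sum_{k\ge1}\big((P^{(y)})^*\big)^k\bar H\cdot\nabla M .
\]

Next take $\phi=1$ and multiply \eqref{eq:weak} by $n$. Both $E^n$ and $\tilde E^n$ are centered in $x$, so in the limit
\[
-\int M\,\partial_s\psi=\tfrac12\int M\operatorname{tr}(\Sigma\nabla^2\psi)+\int\tilde E\,\bar H\cdot\nabla\psi=-\int\nabla\psi\cdot A\nabla M .
\]
Thus $M$ is a weak solution of $\partial_sM=\operatorname{div}(A\nabla M)$.

Identity \eqref{eq:weak} also holds at each fixed $s$. Use it with $\phi=1$ and $\psi=\psi(y)$, and sum over time steps. By \eqref{eq:L2}, the increments of $s\mapsto\int M^n(s,y)\psi(y)\rmd y$ are at most $C(|s-s'|+1/n)^{1/2}$, locally in $s>0$. Therefore $M$ has a weakly continuous version, and $M^n(s,\cdot)\to M(s,\cdot)$ weakly for \emph{every} $s>0$.

By Theorem~\ref{th:rate}(ii), $M(s,\cdot)$ is a probability density, and it tends to the Dirac mass at $0$ as $s\to0$. By Theorem~\ref{th:aronson},
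\[
M(1,y)=\int\Gamma(1-\delta,y,z)M(\delta,z)\,\rmd z\longrightarrow\Gamma(1,y,0)\qquad\text{as }\delta\to0 .
\]
The limit does not depend on the subsequence, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:appli}}

We are in the moment case, and \textbf{I1} gives \textbf{A4}. A reversible geometrically ergodic kernel satisfies $\|Q-\pi\|_{L^2(\pi)}=\rho_Q<1$ \cite[Theorem 2.1]{RR97}. So \textbf{A2} holds, the norm of $P_\t-\pi$ being at most $1-\beta(1-\rho_Q)$.

Let $x_1,\dots,x_{d+1}$ be affinely independent. If the gradient of the quadratic polynomial $\omega\cdot H$ vanishes at these points, then it vanishes identically, and $\omega=0$. This is \textbf{A5}-b.

We now check \textbf{A3}. Let $O$ be a set on which the rejection probability of $Q$ exceeds some $\rho'>\rho_Q$. Then
\[
\rho'\pi(O)\le\pi(\un_O\,Q\un_O)\le\pi(O)^2+\rho_Q\,\pi(O),
\]
which is impossible when $\pi(O)$ is small and positive. The rejection probability is thus at most $\rho_Q$ almost everywhere, and everywhere by continuity.

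From any state, with probability at least $c=(\beta(1-\rho_Q))^{d+2}$, the next $d+2$ moves are therefore accepted moves of $Q$. On this event the visited points have a joint density. The map $(x_1,\dots,x_{d+2})\mapsto(x_{d+2},\sum_iH(x_i))$ is a submersion almost everywhere, by the rank computation above. So, on this event, the final pair $(X,T)$ has a density too. Since absolute continuity is preserved by the algorithm, the singular mass is multiplied by at most $1-c$ every $d+2$ steps. This proves \textbf{A3}, and hence (i).

The kernels are contractions of $L^1(\pi)$, so it suffices to check \textbf{A6} on a dense set of functions. Thus (ii) follows from Theorem~\ref{th:clt}.

For (iii), let $(f_j)$ be a sequence of bounded functions that is dense in $L^1(\pi)$. Each map $\t\mapsto P_\t f_j$ is bounded and measurable, with values in the separable space $L^1(\pi)$. By Lebesgue's differentiation theorem for Bochner integrals, almost every point is a Lebesgue point of all these maps. If $\ts+v$ is such a point, the family $\{P_{\t+v}\}$ satisfies \textbf{A6}. It satisfies the other assumptions by the arguments above. \qed

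\section{Appendix}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:tilt}
Let $\pi P=\pi$ and $\|P-\pi\|_{L^2(\pi)}\le\rho<1$. Let $\pi(F)=0$ and $|F|\le z\le(1-\rho)/4$. Then, for all $u\in L^2(\pi)$,
\[
\|\rme^FP^*u\|_2\le\rme^{6z^2/(1-\rho)}\|u\|_2 .
\]
\end{lemma}

\begin{proof}
Write $u=a+e$ with $a=\pi(u)$, and set $G=\rme^{2F}-1$. Since $|F|\le1/4$, we have $|G|\le3z$ and $\pi(G)\le3z^2$. Also $\rme^{2z}\rho^2\le\rho$. Therefore
\begin{align*}
\|\rme^FP^*u\|_2^2&=a^2(1+\pi(G))+2a\,\pi(G\,P^*e)+\pi\big(\rme^{2F}(P^*e)^2\big)\\
&\le a^2(1+3z^2)+6z|a|\,\|e\|_2+\rho\|e\|_2^2\ \le\ a^2\Big(1+\frac{12z^2}{1-\rho}\Big)+\|e\|_2^2 .
\end{align*}
The last step uses $6z|a|\|e\|_2\le(1-\rho)\|e\|_2^2+9z^2a^2/(1-\rho)$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Consider the model of Section~\ref{sec:reduc}, with $\eta$ small and $N$ large. There are $\ell\ge1$, $c>0$ and a probability $\nu$ on $\G$ with $1-|\hat\nu(\omega)|^2\ge c(|\omega|^2\wedge1)$, such that the following holds. Let $k\ge N$ and $t_0\in\G$, let $\chi_1,\dots,\chi_\ell$ be independent with law $\pi_\star$, and set
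\[
t_i=t_{i-1}+H\big(t_{i-1}/(k+i-1),\chi_i\big).
\]
Then the law of $t_\ell-t_0$ is at least $c\nu$.
\end{lemma}

\begin{proof}
Under \textbf{A5}-a, take $\ell=1$ and let $\nu$ be the law of $H$. Its covariance is non-singular, since otherwise $|\hat\nu|$ would equal one at some $\omega\ne0$. The bound on $\hat\nu$ follows from a Taylor expansion near $0$, and from \textbf{A5}-a elsewhere.

Under \textbf{A5}-b, write $t_\ell-t_0=\Upsilon(\chi)$ with $\chi\in\R^{\ell d}$, and set $x=(x_1,\dots,x_\ell)$. Split $\chi=(\chi',\chi'')$, where $\chi'$ consists of $D$ coordinates whose columns in $\mathsf J$ form an invertible matrix $\mathsf J'$. Set $\epsilon=1/(2\|(\mathsf J')^{-1}\|)$.

Near $x$, the arguments $t_{i-1}/(k+i-1)$ are $C/N$-Lipschitz in $\chi$, and their projections lie within $\eta$ of $\ts$. Choose $r$ and $\eta$ small and $N$ large. Then $\Upsilon(\chi)-\mathsf J\chi$ is $\epsilon$-Lipschitz on $\{|\chi-x|\le r\}$, uniformly in $k$ and $t_0$. Moreover, $|\Upsilon(x)-\sum_iH_\star(x_i)|\le C\eta$.

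Fix $\chi''$ with $|\chi''-x''|\le r/2$. By the contraction principle, the image of $\{|\chi'-x'|\le r/2\}$ under $\Upsilon(\cdot,\chi'')$ contains the ball of radius $\epsilon r/2$ around $\Upsilon(x',\chi'')$. If $\eta$ and $|\chi''-x''|$ are small enough, it contains the fixed ball $O$ of radius $\epsilon r/4$ around $\sum_iH_\star(x_i)$. Since $\Upsilon$ is Lipschitz, any Borel subset of $O$ with volume $v$ has a preimage of volume at least $cv$. Integrate over $\chi''$ and use the lower bound on the density of $\pi_\star$. This proves the claim with $\nu$ uniform on $O$.
\end{proof}

\subsection{Parabolic equations in divergence form}

We quote the following classical result \cite{Nash,Aronson}.

\begin{theo}\label{th:aronson}
Let $A$ be a bounded measurable matrix field on $\R^D$ with $\omega\cdot A(y)\omega\ge c|\omega|^2$. The equation $\partial_sM=\operatorname{div}(A\nabla M)$ has a fundamental solution $\Gamma(s,y,z)$, which is jointly continuous for $s>0$ and satisfies $0\le\Gamma\le Cs^{-D/2}$. Any weakly continuous weak solution in $L^\infty([\delta,1];L^2)\cap L^2([\delta,1];H^1)$ satisfies $M(1,y)=\int\Gamma(1-\delta,y,z)M(\delta,z)\,\rmd z$.
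\end{theo}

\end{document}
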